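\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Zg}{Zg}

\begin{document}
\title{$\Sigma$-pure-injective modules for tame algebras and field extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an indecomposable $\Sigma$-pure-injective module for an arbitrary tame algebra either comes from a one-parameter family, or descends to a fixed countable subfield. Unless it is generic, it has countable dimension and its endomorphisms are scalars modulo the radical; the latter property characterizes tame algebras. There are similar results for pure-injective modules with a uniserial pp-pair, and for closed subsets of the Ziegler spectrum. The proofs rest on a purity criterion for sequences which split over a subfield.
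\end{abstract}
\maketitle

\section{Introduction}

A \emph{tame algebra} is a finite-dimensional algebra $\Lambda$ over an algebraically closed field $k$ such that, for each $d$, there are finitely many $\Lambda$-$k[T]$-bimodules $Z$, free of finite rank over $k[T]$, for which the modules $Z\otimes k[T]/(T-\lambda)$ include all indecomposables of dimension $d$. By Drozd's theorem \cite{D}, all other finite-dimensional $k$-algebras are wild. A module is \emph{generic} if it is indecomposable, infinite dimensional, and of finite length over its endomorphism ring. Crawley-Boevey \cite[Theorems 4.4 and 5.4]{CB1} proved that, for $\Lambda$ tame, one can attach to each generic module $G$ a non-zero polynomial $f_G$ and a $\Lambda$-$k[T,f_G^{-1}]$-bimodule $Z_G$, free of finite rank on the right, such that
\begin{itemize}
\item[(a)] $G\cong Z_G\otimes k(T)$ and $\End(G)=k(T)\oplus\rad\End(G)$,
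\item[(b)] $Z_G\otimes-$ sends almost split sequences of finite-dimensional modules to almost split sequences, and
\item[(c)] for each $d$, only finitely many $Z_G$ have rank at most $d$, and all but finitely many indecomposables of dimension $d$ are of the form $Z_G\otimes k[T]/(T-\lambda)^n$ with $f_G(\lambda)\neq0$.
\end{itemize}
We fix such bimodules, so that each generic module is a $\Lambda$-$k(T)$-bimodule.

One would like to know how far this picture extends to larger classes of modules. The \emph{pure-injective} $\Lambda$-modules are the direct summands of products of finite-dimensional modules, and $M$ is \emph{$\Sigma$-pure-injective} if $M^{(I)}$ is pure-injective for all sets $I$. The indecomposable pure-injectives were found by Prest \cite{P1} and Ringel \cite{R} for tame hereditary algebras, and by Puninski and Prest \cite{PP} for domestic string algebras; for work on non-domestic algebras see \cite{Har,HP,Sa}. Bennett-Tennenhaus and Crawley-Boevey \cite{BC} showed that, for any string algebra, the indecomposable $\Sigma$-pure-injectives are given by strings and bands. Thus bands supply the only continuous parameter, and the remaining modules are given by discrete data which do not involve the field. All of this work uses detailed knowledge of a particular class of algebras. Here we prove that the division into bands and discrete data is a consequence of tameness alone.

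To make this precise, let $K$ be an algebraically closed field containing $k$, and write $\Lambda^K=\Lambda\otimes_kK$ and $N^K=N\otimes_kK$. Every tame $K$-algebra is of the form $\Lambda^K$ with $\Lambda$ tame and $k$ countable. The ring $S=k(T)\otimes_kK$ is a localization of $K[T]$, whose primes are the $T-\lambda$ with $\lambda\in K\setminus k$. If $G$ is a generic $\Lambda$-module and $V$ is an $S$-module, we call the $\Lambda^K$-module
\[
M(G,V)=G\otimes_{k(T)}V
\]
a \emph{band module}. (Members of a one-parameter family whose parameter lies in $k$ are counted among the modules $N^K$.)

\begin{thm}
\label{t:main}
Let $\Lambda$ be tame. The indecomposable $\Sigma$-pure-injective $\Lambda^K$-modules are, without repetition,
\begin{itemize}
\item[(i)] the modules $N^K$, where $N$ is an indecomposable $\Sigma$-pure-injective $\Lambda$-module which is not generic, and
\item[(ii)] the band modules $M(G,V)$, where $V$ is an indecomposable $\Sigma$-pure-injective $S$-module.
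\end{itemize}
Moreover, in \textup{(i)} we have $\End(N)/\rad\End(N)=k$.
\end{thm}

The possibilities for $V$ are the modules $S/(T-\lambda)^n$, the Pr\"ufer modules and $K(T)$. One obtains a tame--wild dichotomy for $\Sigma$-pure-injective modules.

\begin{cor}
\label{c:dichotomy}
A finite-dimensional $K$-algebra is tame if and only if every indecomposable $\Sigma$-pure-injective module $M$ which is not generic satisfies $\End(M)/\rad\End(M)=K$. If $K$ is uncountable, it is also equivalent that every such $M$ has countable dimension.
\end{cor}

For $k$ countable we show in \S\ref{s:sigma} that the modules in (i) are parametrized by equivalence classes of infinite words satisfying a descending chain condition, that each has a basis indexed by the words in its class, and that a single functorial filtration computes multiplicities for all $K$. These words depend on an enumeration of pp-formulas. We do not claim a description in terms of the quiver, and for string algebras \cite{BC} is more explicit.

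Our methods go beyond the $\Sigma$-pure-injective case. Call an indecomposable pure-injective module $M$ \emph{narrow} if $E(M)$ is a non-zero uniserial $\End(M)$-module for some coherent functor (that is, pp-pair) $E$. This holds whenever $M$ has m-dimension or, more generally, width in the sense of Ziegler \cite{Z}.

\begin{thm}
\label{t:narrow}
Let $\Lambda$ be tame. If $N$ is a narrow $\Lambda$-module which is not generic, then $\End(N)/\rad\End(N)=k$. The isomorphism classes of such modules are in bijection with those of the narrow $\Lambda^K$-modules $M$ which are not band modules, with $N$ corresponding to $M$ if and only if it is a direct summand of $M$ as a $\Lambda$-module.
\end{thm}

We also determine all definable subcategories of $\Lambda^K$-modules in terms of those for $\Lambda$. They correspond to the closed subsets of the \emph{Ziegler spectrum} $\Zg\Lambda^K$, the space of all indecomposable pure-injectives. Let $\mathcal B_G$ be the set of its points of the form $M(G,V)$. For a closed set $\mathcal X\subseteq\Zg\Lambda$, let $\mathcal X^K$ be the closed set of points of $\Zg\Lambda^K$ which, as $\Lambda$-modules, lie in the definable subcategory given by $\mathcal X$.

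\begin{thm}
\label{t:closed}
Let $\Lambda$ be tame. Each $\mathcal B_G$ is closed and homeomorphic to $\Zg S$. The closed subsets of $\Zg\Lambda^K$ are obtained, each exactly once, by choosing a closed set $\mathcal X\subseteq\Zg\Lambda$ and, for each generic $G\in\mathcal X$, replacing the subset $\mathcal B_G$ of $\mathcal X^K$ by a non-empty closed subset $\mathcal Y_G\subseteq\mathcal B_G$ which contains the boundary of $\mathcal B_G$ in $\mathcal X^K$.
\end{thm}

The behaviour of generic modules under field extensions was studied by Kasjan \cite{Ka}. Our approach is to restrict arbitrary $\Lambda^K$-modules to $\Lambda$, and to measure what is lost. Let $\mu_G(M)$ be the quotient of $\Hom_\Lambda(G,M)$ by the subgroup of maps which are not split monomorphisms. If $M$ is a $\Lambda^K$-module, then $\mu_G(M)$ is an $S$-module. We say that a short exact sequence of $\Lambda^K$-modules is \emph{$\Lambda$-split} if it splits as a sequence of $\Lambda$-modules. The following result plays the part taken in \cite{BC} by a purity theorem for linear relations.

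\begin{thm}
\label{t:pure}
Let $\Lambda$ be tame.
\begin{itemize}
\item[(i)] A $\Lambda$-split sequence $\eta$ is pure-exact over $\Lambda^K$, provided that the sequence of $S$-modules $\mu_G(\eta)$ splits for every generic $\Lambda$-module $G$.
\item[(ii)] For any $\Lambda^K$-module $M$ there is a pure embedding
\[
\textstyle\bigoplus_G M(G,\mu_G(M))\to M
\]
which is sent to an isomorphism by each $\mu_G$.
\end{itemize}
\end{thm}

\section{Field extensions}

From now on $\Lambda$ is tame, and $G$ always denotes a generic $\Lambda$-module.

\subsection*{Coherent functors}
(\cite{CB2,P2}) A functor on the category of all modules for a finite-dimensional algebra is \emph{coherent} if it is the cokernel of a map $\Hom(X_1,-)\to\Hom(X_0,-)$ with $X_0$ and $X_1$ finite dimensional. Coherent functors form an abelian category, they commute with products and direct limits, and they are exact on pure-exact sequences. Each of them embeds in $Y\otimes-$ for some finite-dimensional right module $Y$. The coherent subfunctors of the forgetful functor give the \emph{pp-definable subgroups} of a module. Since $\Hom_\Lambda(X,M)=\Hom_{\Lambda^K}(X^K,M)$, a coherent functor for $\Lambda$ can also be considered as one for $\Lambda^K$. We use the following standard facts.

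\begin{itemize}
\item[(P1)] Let $E$ be coherent, $M$ and $N$ pure-injective, $m\in E(M)$ and $n\in E(N)$. If every coherent subfunctor of $E$ containing $m$ also contains $n$, then some map $M\to N$ sends $m$ to $n$.
\item[(P2)] For such $M$ and $m$ there is a direct summand $H$ of $M$, the \emph{hull} of $m$, such that $m\in E(H)$ and every endomorphism of $H$ fixing $m$ is invertible.
\item[(P3)] An indecomposable pure-injective module $N$ has local endomorphism ring. Thus an endomorphism which fixes a non-zero element of $F(N)$, for some additive functor $F$, is invertible.
\item[(P4)] A module is $\Sigma$-pure-injective if and only if it has the descending chain condition on pp-definable subgroups. It is then a direct sum of indecomposables, which are countable if the algebra is, and its pure submodules are summands. A generic module is $\Sigma$-pure-injective, its endomorphism ring has nilpotent radical, and the direct sums of copies of it form a definable subcategory.
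\item[(P5)] The sets $(E)=\{N:E(N)\ne0\}$, with $E$ coherent, are a basis of open sets for the Ziegler spectrum. Vanishing gives bijections between closed sets, definable subcategories, and Serre subcategories of coherent functors. Definable subcategories are closed under ultraproducts and pure-injective hulls.
\item[(P6)] An additive functor between module categories which commutes with products and direct limits preserves pure embeddings and pure-injectivity. Inverse images of definable subcategories are definable, and so is the closure under pure submodules of the image of a definable subcategory.
\end{itemize}

By (P1), if $M$ is pure-injective, then $E(M)$ is uniserial over $\End(M)$ if and only if the subspaces $E'(M)$, for $E'\subseteq E$ coherent, form a chain. In particular an indecomposable $\Sigma$-pure-injective module is narrow, for it has a minimal non-zero pp-definable subgroup.

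\subsection*{Finite-dimensional modules}
We begin with a routine transfer argument.

\begin{lem}
\label{l:transfer}
Every finite-dimensional indecomposable $\Lambda^K$-module is of the form $X^K$, or of the form $M(G,V)$ with $V=S/(T-\lambda)^n$ and $\lambda\in K\setminus k$. The functor $M(G,-)$ sends the almost split sequence ending at such a module $V$ to an almost split sequence.
\end{lem}

\begin{proof}
The field extension $k\subseteq K$ is elementary. For fixed $d$, property (c) says that finitely many given modules and families exhaust the indecomposables of dimension $d$. Describing modules by matrices, this is a first-order statement about the field. For fixed $G$ and $n$, property (b) says that a certain sequence depending on $\lambda$ is almost split whenever $f_G(\lambda)\ne0$. This is also first order, for a non-split sequence ending at an indecomposable $X$ is almost split if and only if it starts at $D\operatorname{Tr}X$ and all non-invertible endomorphisms of $X$ lift to the middle term \cite[V.2.2]{ARS}. Thus both statements hold over $K$. Finally, the module $Z_G\otimes K[T]/(T-\lambda)^n$ is defined over $k$ if $\lambda\in k$, and otherwise it is $M(G,S/(T-\lambda)^n)$.
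\end{proof}

Likewise, the definition of tameness is first order once one fixes $d$, the number of bimodules and the degrees of the polynomials involved. This justifies the assertion that a tame $K$-algebra descends to a tame algebra over the algebraic closure of the field generated by its structure constants.

\subsection*{Multiplicities}
Let $N$ be an indecomposable pure-injective $\Lambda$-module. A map $f:N\to M$ fails to be a split monomorphism if and only if $gf\in\rad\End(N)$ for all $g:M\to N$. Such maps therefore form a subfunctor $\rad(N,-)$ of $\Hom_\Lambda(N,-)$, stable under $\End(N)$. We denote the quotient by $\mu_N$. It is an additive functor, and $\mu_N(M)\neq0$ if and only if $N$ is a summand of $M$.

\begin{lem}
\label{l:mu}
The functors $\mu_N$ commute with direct sums. Let $\theta:L\to M$ be a map of $\Lambda$-modules, with $L$ a direct sum of indecomposable pure-injectives. If all $\mu_N(\theta)$ are injective, then $\theta$ is a pure embedding. If they are all bijective and $M$ is $\Sigma$-pure-injective, then $\theta$ is an isomorphism.
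\end{lem}

\begin{proof}
Given $f:N\to\bigoplus_iM_i$ and $0\ne n\in N$, the element $f(n)$ lies in a finite subsum. The complementary component of $f$ kills $n$, so is not a split monomorphism. The first statement follows.

For the second, by passing to a direct limit we may assume that $L$ is a finite direct sum. The restriction of $\theta$ to the first summand $N$ is a split monomorphism, and the induced map $L/N\to M/\theta(N)$ satisfies the same hypothesis. By induction $\theta$ is a split monomorphism. For the third, (P4) shows that the image of $\theta$ has a complement. This has no indecomposable summand, so is zero.
\end{proof}

By (a) and the lemma there is a natural isomorphism of $S$-modules $\mu_G(M(G,V))\cong V$, and $\mu_N(M(G,V))=0$ for $N\not\cong G$. Note also that $M(G,-)$ sends short exact sequences to $\Lambda$-split sequences, since $k(T)$ is a field.

\begin{lem}
\label{l:lift}
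Let $\eta:0\to M'\to M\to M''\to0$ be $\Lambda$-split, and let $X$ be a finite-dimensional indecomposable $\Lambda^K$-module. Suppose either that $X$ is defined over $k$, or that $X=M(G,V)$ and $\mu_G(\eta)$ splits over $S$. Then $\Hom_{\Lambda^K}(X,\eta)$ is exact.
\end{lem}

\begin{proof}
The first case holds by adjunction. In the second, take a map $X\to M''$, and let $g:B\to X$ be the pullback of $M\to M''$. We must show that $g$ is a split epimorphism. The sequence $0\to B\to M\oplus X\to M''\to0$ is $\Lambda$-split, so $\mu_G$ preserves the pullback. Hence $\mu_G(g):\mu_G(B)\to V$ is a split epimorphism of $S$-modules.

Let $0\to V\to W\to V\to0$ be the almost split sequence of $S$-modules, so that
\[
0\to X\to M(G,W)\to X\to0
\]
is almost split by Lemma~\ref{l:transfer}. Suppose that $g$ is not a split epimorphism. Then nor is its composite with any map from a finite-dimensional module to $B$, so the pullback of this sequence along $g$ is pure-exact. It splits since $X$ is pure-injective, and so $g$ factors through $M(G,W)\to X$. Applying $\mu_G$, we find that $W\to V$ splits, a contradiction.
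\end{proof}

\begin{lem}
\label{l:divisible}
If $M$ is a $\Lambda^K$-module, then $\rad(G,M)$ is a divisible $S$-module.
\end{lem}

\begin{proof}
Let $\pi$ be a prime of $S$ and $r\in\rad(G,M)$. We first show that $r\in\pi\Hom_\Lambda(G,M)$. Since $G^K=M(G,S)$, the map $r$ induces a $\Lambda^K$-module map $\tilde r:M(G,S)\to M$, and $\mu_G(\tilde r)=0$, as it sends $1\in S$ to the class of $r$. The pushout along $\tilde r$ of
\[
0\to M(G,S)\xrightarrow{\pi}M(G,S)\to M(G,S/\pi S)\to0
\]
is a $\Lambda$-split sequence $\eta:0\to M\to B\to M(G,S/\pi S)\to0$. The map $M(G,S)\to B$ between the middle terms induces a map $S\to\mu_G(B)$ which kills $\pi S$, and this splits $\mu_G(\eta)$. Thus $\eta$ splits by Lemma~\ref{l:lift}, so $\tilde r$ factors through $\pi$, as claimed.

Now consider $M^K=M\otimes_kK$, with $K$ acting on the second factor. The map $r$ is the composite of $r_1:G\to M^K$, $g\mapsto r(g)\otimes1$, with the multiplication map $M^K\to M$. Since $r_1\in\rad(G,M^K)$, we can write $r_1=\pi r_2$ by the first paragraph. The $S$-module $\mu_G(M^K)\cong\mu_G(M)\otimes_{k(T)}S$ is torsion-free, so $r_2\in\rad(G,M^K)$. Composing with the multiplication map gives $r\in\pi\rad(G,M)$.
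\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pure}]
Part (i) follows from Lemmas~\ref{l:transfer} and~\ref{l:lift}. For (ii), since $S$ is a principal ideal domain, $\rad(G,M)$ is injective by Lemma~\ref{l:divisible}. Hence $\Hom_\Lambda(G,M)\to\mu_G(M)$ has an $S$-linear section. This gives a $\Lambda^K$-module map $M(G,\mu_G(M))\to M$ which $\mu_G$ sends to the identity.

The sum of finitely many of these maps is a pure embedding of $\Lambda$-modules by Lemma~\ref{l:mu}. It splits over $\Lambda$, because its domain is a pure-injective $\Lambda$-module. Each $\mu_G$ either sends it to an isomorphism or kills its domain, so it is pure over $\Lambda^K$ by (i). Now pass to the direct limit.
\end{proof}

\begin{cor}
\label{c:band}
The module $M(G,V)$ is indecomposable, pure-injective or $\Sigma$-pure-injective if and only if $V$ has the same property. If $M$ is an indecomposable pure-injective $\Lambda^K$-module with $\mu_G(M)\ne0$, then $M\cong M(G,\mu_G(M))$.
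\end{cor}

\begin{proof}
By Theorem~\ref{t:pure}(ii) and Lemma~\ref{l:mu}, any summand $M$ of a module $M(G,W)$ is isomorphic to $M(G,\mu_G(M))$. This deals with indecomposability.

Since $G$ is finite dimensional over $k(T)$, (P6) applies to $M(G,-)$. Thus if $\hat V$ is the pure-injective hull of $V$, then $M(G,V)\to M(G,\hat V)$ is a pure embedding into a pure-injective module. If it splits then so does $V\to\hat V$, as one sees by applying $\mu_G$. This deals with pure-injectivity, and hence with $\Sigma$-pure-injectivity.

For the last statement let $V=\mu_G(M)$. Then $M(G,V)$ is a non-zero pure submodule of both $M$ and $M(G,\hat V)$, so there are maps $M\to M(G,\hat V)\to M$ whose composite fixes it. By (P3), $M$ is a summand of $M(G,\hat V)$, and the first paragraph applies.
\end{proof}

\section{$\Sigma$-pure-injective modules}
\label{s:sigma}

\subsection*{Definable relations}
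Let $E$ be a coherent functor for $\Lambda$ and $R$ a coherent subfunctor of $E\oplus E$, so that $R(M)$ is a linear relation on $E(M)$. For a subspace $U\subseteq E(M)$ we write
\[
R^{-1}U=\{u\in E(M):(u,v)\in R(M)\text{ for some }v\in U\}.
\]
Iterating, we obtain an ascending chain of coherent subfunctors $R^{-n}0$ of $E$, as in the functorial filtration method; compare \cite[\S2]{BC}.

\begin{lem}
\label{l:relation}
Let $M$ be a $\Lambda^K$-module with $\mu_G(M)=0$ for all $G$, and let $t\in K\setminus k$. If $m\in E(M)$ and $(m,tm)\in R(M)$, then $m\in R^{-n}0$ for some $n$.
\end{lem}

\begin{proof}
The multiplication map $M^K\to M$ splits over $\Lambda$, so it is a pure epimorphism by Theorem~\ref{t:pure}(i). The condition $(m,tm)\in R$ defines a coherent functor for $\Lambda^K$. Thus $m$ lifts to an element $m'\in E(M)\otimes_kK$ with $(m',tm')\in R(M)\otimes_kK$. Clearing denominators, we can write
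\[
m'=\sum_j\sum_{i=0}^{n-1}m_{ij}\otimes t^ib_j,
\]
where the $b_j\in K$ are linearly independent over $k(t)$. The elements $t^ib_j$ are linearly independent over $k$, so $(m_{ij},m_{i-1,j})\in R(M)$ for all $i$ and $j$, where $m_{-1,j}=0$. Hence all $m_{ij}$ lie in $R^{-n}0$. This is a $K$-subspace of $E(M)$, so it contains $m=\sum t^ib_jm_{ij}$.
\end{proof}

\begin{pro}
\label{p:residue}
If $N$ is a narrow $\Lambda$-module which is not generic, then $\End(N)/\rad\End(N)=k$.
\end{pro}

\begin{proof}
If not, there is $t\in\End(N)$ with $t-c$ invertible for all $c\in k$. Then $N$ is a vector space over the rational function field $k(t)$. Choose $E$ with $E(N)$ non-zero and uniserial, and let $0\neq m\in E(N)$. No endomorphism $f$ sends $(m,tm)$ to $(0,m)$, for $f$ would lie in the radical, while $ft$ would be invertible by (P3). By (P1) there is therefore a coherent subfunctor $R\subseteq E\oplus E$ with $(m,tm)\in R(N)$ and $(0,m)\notin R(N)$.

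Since $E(N)$ is uniserial, it has a largest $\End(N)$-submodule $U$ not containing $m$, and $U$ contains the submodule $\{v:(0,v)\in R(N)\}$. If $(m,u)\in R(N)$ with $u\in U$, then $(0,tm-u)\in R(N)$, so $tm\in U$. This is impossible, as $t$ is invertible. Thus the submodule $R^{-1}U$ does not contain $m$, and so $R^{-1}U\subseteq U$. It follows that $m\notin R^{-n}0$ for all $n$.

On the other hand, we may apply Lemma~\ref{l:relation} with $K$ the algebraic closure of $k(t)$, to the element $m\otimes1$ for the module $M=N\otimes_{k(t)}K$. Indeed, as a $\Lambda$-module $M$ is a direct sum of copies of $N$, so all $\mu_G(M)$ vanish. Since $N\otimes1$ is a summand of $M$ over $\Lambda$, we get $m\in R^{-n}0$ for some $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The last assertion is a case of Proposition~\ref{p:residue}. Let $M$ be any $\Lambda^K$-module which is $\Sigma$-pure-injective over $\Lambda$. For each $N$ as in (i), choose a $K$-linear section of $\Hom_\Lambda(N,M)\to\mu_N(M)$. It gives a $\Lambda^K$-module map $N\otimes_k\mu_N(M)\to M$, which $\mu_N$ sends to an isomorphism because $\mu_N(N)=k$. Together with Theorem~\ref{t:pure}(ii) we obtain a map
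\[
\bigoplus_N N\otimes_k\mu_N(M)\ \oplus\ \bigoplus_GM(G,\mu_G(M))\longrightarrow M,
\]
and it is an isomorphism by Lemma~\ref{l:mu}. In particular, if $M$ is indecomposable and $\Sigma$-pure-injective over $\Lambda^K$, then it is of the form $N^K$ or $M(G,V)$. Corollary~\ref{c:band} shows which $V$ occur. The functors $\mu_N$ and $\mu_G$ show that there are no repetitions, and that $N^K$ is indecomposable.

It remains to show that $N\otimes_kU$ is pure-injective over $\Lambda^K$ for any $K$-vector space $U$. Let $M$ be its pure-injective hull. By (P5) and (P4), $M$ is $\Sigma$-pure-injective over $\Lambda$, and $N\otimes_kU$ is a summand of it over $\Lambda$. Thus the natural $K$-linear map $U\to\Hom_\Lambda(N,M)$ induces an embedding of $U$ in $\mu_N(M)$, and we can choose the section above so as to extend this map. The displayed isomorphism then exhibits $N\otimes_kU$ as a summand of $M$ over $\Lambda^K$.
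\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dichotomy}]
Let $A$ be the algebra. If it is tame, then the statement about endomorphisms is Proposition~\ref{p:residue} with $A$ and $K$ in place of $\Lambda$ and $k$. Write $A=\Lambda^K$ with $k$ countable. By Theorem~\ref{t:main} and (P4), every indecomposable $\Sigma$-pure-injective $A$-module has countable dimension, except possibly for the modules $M(G,K(T))$, which are generic.

Suppose $A$ is not tame. By the version of Drozd's theorem for arbitrary modules \cite[\S\S22, 27]{BSZ}, there is an $A$-$K\langle x,y\rangle$-bimodule $Z$, free of finite rank on the right, such that $Z\otimes-$ preserves indecomposability of modules of any dimension. Let $L=K(y)$ and $I=L[x,x^{-1}]/L[x]$. Then $I$ is indecomposable over $K\langle x,y\rangle$, so $M=Z\otimes I$ is indecomposable. The ring $L[x]$ acts on $M$ by endomorphisms, and $M$ is artinian over it, so $M$ is $\Sigma$-pure-injective. It is not generic, since $x$ is neither invertible nor nilpotent on it. But $L$ embeds in $\End(M)/\rad\End(M)$, and $\dim_KM\ge\dim_KL=|K|$.
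\end{proof}

\subsection*{Words and refined functors}
In the rest of this section $k$ is countable. Let $\theta_1,\theta_2,\dots$ be a list of all coherent subfunctors of the forgetful functor for $\Lambda$, with repetition allowed. To each finite sequence $w$ of zeros and ones we attach coherent functors $w^-\subseteq w^+$. For the empty sequence they are $0$ and the forgetful functor. If $w$ has length $n-1$, we set
\[
(w0)^-=w^-,\qquad (w0)^+=(w1)^-=w^-+(\theta_n\cap w^+),\qquad (w1)^+=w^+.
\]
A \emph{word} is an infinite sequence $C$ of zeros and ones such that $w^-\ne w^+$ for each of its initial segments $w$. Letting $w$ run through these segments, define
\[
C^+(M)=\bigcap_ww^+(M),\qquad C^-(M)=\bigcup_ww^-(M),\qquad F_C=C^+/C^-.
\]
The functors $F_C$ commute with direct sums.

We say that $C$ \emph{occurs} in a coherent functor $E$ if $w^+/w^-$ is isomorphic to a subquotient of $E$ for some initial segment $w$. Two words are \emph{equivalent} if they occur in the same functors. We call $C$ \emph{artinian} if there is no infinite chain $\theta_{n_1}\supseteq\theta_{n_2}\supseteq\cdots$ with $C$ occurring in every factor. This is modelled on Harland's criterion for string modules \cite{Har}, \cite[\S3]{BC}. The next proposition does not use tameness; it adapts arguments with nested pp-pairs over countable rings which go back to Ziegler \cite{Z} and Herzog \cite{He}.

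\begin{pro}
\label{p:words}
A word $C$ is artinian if and only if $F_C(N)\ne0$ for some indecomposable $\Sigma$-pure-injective $\Lambda$-module $N$. In this case $N=N(C)$ is unique, and $F_C(N)$ is a simple $\End(N)$-module. The assignment $C\mapsto N(C)$ is a bijection from equivalence classes of artinian words to isomorphism classes of indecomposable $\Sigma$-pure-injective $\Lambda$-modules. Lifting bases of the spaces $F_D(N(C))$, for $D$ equivalent to $C$, gives a basis of $N(C)$.
\end{pro}

\begin{proof}
Let $M$ be $\Sigma$-pure-injective and $m\in C^+(M)\setminus C^-(M)$. There is a smallest pp-definable subgroup $\theta_n(M)$ containing $m$, and it equals $\End(M)m$ by (P1). If $w$ is the initial segment of length $n-1$, then $m\in(w1)^-(M)$. Thus the next letter of $C$ is $0$, and $C^+(M)\subseteq C^-(M)+\End(M)m$. Hence $F_C(M)$ is zero or simple over $\End(M)$. Applying this to a direct sum of two indecomposables, and using (P3), gives the uniqueness. If $F_C(M)\ne0$, then every functor in which $C$ occurs is non-zero on $M$, so $C$ is artinian.

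We claim that the functors in which a word $C$ does not occur form a Serre subcategory. Only closure under extensions needs proof. For this it suffices to show that if $w$ is an initial segment and $w^-\subseteq\theta_n\subseteq w^+$, then $C$ occurs in $\theta_n/w^-$ or in $w^+/\theta_n$. Let $u$ be a longer initial segment, of length at least $n$. According to the $n$th letter, either $u^+=u^-+(\theta_n\cap u^+)$ or $\theta_n\cap u^+\subseteq u^-$. In the first case $u^+/u^-$ is a subquotient of $\theta_n/w^-$, and in the second it is a subquotient of $w^+/\theta_n$.

Let $\mathcal D$ be the corresponding definable subcategory. By (P5), for no initial segment $w$ does $w^+/w^-$ vanish on $\mathcal D$, so by taking an ultraproduct we find $M\in\mathcal D$ with $F_C(M)\ne0$. If $C$ is artinian then $M$ is $\Sigma$-pure-injective, so it has an indecomposable summand $N(C)$ on which $F_C$ is non-zero. Moreover $C$ occurs in $E$ if and only if $E(N(C))\neq0$.

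Thus artinian words $C$ and $D$ are equivalent if and only if the same coherent functors vanish on $N(C)$ and $N(D)$. If they do, choose $\theta_n$ with $\theta_n(N(C))$ minimal non-zero. Non-zero elements of $\theta_n(N(C))$ and $\theta_n(N(D))$ lie in the same subfunctors, so $N(C)\cong N(D)$ by (P1) and (P3).

Finally, any non-zero element of a module $N$ lies in $D^+(N)\setminus D^-(N)$ for a unique word $D$, which shows that the assignment is onto. If $D<D'$ lexicographically, then there is a pp-definable subgroup containing $D^+(N)$ and contained in $D'^-(N)$. Hence, for $N$ $\Sigma$-pure-injective, the words with $F_D(N)\ne0$ are well-ordered, and the statement about bases follows by transfinite induction.
\end{proof}

With this notation Theorem~\ref{t:main} takes the same form as the main theorem of \cite{BC}. If $N(C)$ is not generic, then $M(C)=N(C)^K$ has a $K$-basis indexed by the words equivalent to $C$, and its multiplicity in a $\Sigma$-pure-injective $\Lambda^K$-module $M$ is $\dim_KF_C(M)$. If $N(C)=G$ is generic, then $F_C(M(G,V))\cong V$. Every $\Sigma$-pure-injective $\Lambda^K$-module is a direct sum of modules $M(C)$ and band modules, and the words do not depend on $K$.

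\section{Ziegler spectra}

We again allow $k$ to be any algebraically closed field.

\subsection*{Descent of coherent functors}
For each coherent functor $F$ for $\Lambda^K$, choose an exact sequence
\[
0\to\Hom(X_2,-)\to\Hom(X_1,-)\to\Hom(X_0,-)\to F\to0
\]
with the $X_i$ finite dimensional. Let $\Gamma(F)$ be the finite set of $G$ such that some $X_i$ has a non-zero summand $M(G,V)$.

\begin{lem}
\label{l:exact}
The functor $F$ is exact on any $\Lambda$-split sequence whose middle term is killed by $\mu_G$ for all $G\in\Gamma(F)$.
\end{lem}

\begin{proof}
If $\eta$ is the sequence, then the complexes $\Hom(X_i,\eta)$ are exact by Lemma~\ref{l:lift}, and they form a finite resolution of $F(\eta)$.
\end{proof}

Let $X$ and $Y$ be finite-dimensional left and right modules. An element $\xi\in Y\otimes X$ defines a map $\Hom(X,-)\to Y\otimes-$, $f\mapsto(1\otimes f)\xi$. We denote this map also by $\xi$, and its image by $F_\xi$. Every coherent functor is of this form.

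\begin{lem}
\label{l:disjoint}
Let $X$ and $Y$ be finite-dimensional left and right $\Lambda$-modules, and let $\xi=\sum_{i=1}^r\xi_i\otimes t_i\in(Y\otimes_\Lambda X)\otimes_kK$, with the $t_i$ linearly independent over $k$. Let $M$ be a $\Lambda^K$-module with $\mu_G(M)=0$ for all $G\in\Gamma(F_\xi)$. If $F_\xi(M)=0$, then $F_{\xi_i}(M)=0$ for all $i$.
\end{lem}

\begin{proof}
Let $L=k(t_1,\dots,t_r)$ and $O=L\otimes_kK$. This ring is noetherian, and it is a domain since $k$ is algebraically closed. Let $\mathfrak m$ be the kernel of the multiplication map $O\to K$. For an $O$-module $U$, consider $M\otimes_LU$ as a $\Lambda^K$-module, with $K$ acting on $U$. Over $\Lambda$ it is a direct sum of copies of $M$, and short exact sequences of $O$-modules give $\Lambda$-split sequences. By Lemma~\ref{l:exact}, the functor $U\mapsto F_\xi(M\otimes_LU)$ is exact. Its value at $U$ is the image of
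\[
\sum_i\xi_i\otimes(1\otimes t_i):\Hom_\Lambda(X,M)\otimes_LU\to(Y\otimes_\Lambda M)\otimes_LU.
\]
On $U=O/\mathfrak m$ the elements $1\otimes t_i$ and $t_i\otimes1$ act in the same way, so in this case the map is $(\sum_it_i\xi_i)\otimes1=0$. By exactness it is zero for $U=O/\mathfrak m^n$, for all $n$.

The elements $1\otimes t_i\in O$ are linearly independent over $L$. Since $\bigcap_n\mathfrak m^n=0$ by Krull's intersection theorem, they remain so in $O/\mathfrak m^n$ for large $n$. Evaluating the map at $f\otimes1$ then gives $\xi_i(f)=0$ for all $i$ and $f$.
\end{proof}

\begin{pro}
\label{p:basis}
Suppose $M\in\Zg\Lambda^K$ is not a band module, and $F$ is a coherent functor for $\Lambda^K$ with $F(M)\ne0$. Then there is a coherent functor $E$ for $\Lambda$ such that $M\in(E)\subseteq(F)$ in $\Zg\Lambda^K$.
\end{pro}

\begin{proof}
By Corollary~\ref{c:band} all $\mu_G(M)$ vanish. The natural maps $M^K\to M$ and $M\to\Hom_k(K,M)$ split over $\Lambda$, so by Theorem~\ref{t:pure}(i) they are a pure epimorphism and a pure embedding.

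Write $F=F_\xi$ with $\xi\in Y\otimes_{\Lambda^K}X$, and choose $f:X\to M$ with $(1\otimes f)\xi\ne0$. Since $f$ lifts to $M^K$, it factors through a map $u:X\to P^K$, where $P$ is a finite-dimensional $\Lambda$-submodule of $M$.

As a $\Lambda$-module, $M$ is a summand of a product of finite-dimensional modules $N_j$. Thus $M$ embeds purely in $\prod_j\Hom_k(K,N_j)$, and each factor here is a direct sum of copies of $N_j^K$. As $Y\otimes-$ commutes with sums and products, there is a map $g:M\to N_j^K$, for some $j$, with $(1\otimes gf)\xi\neq0$. Let $Q=\Hom_k(N_j,k)$. The $K$-dual of $Y\otimes N_j^K$ is $\Hom(Y,Q^K)$, so there is $h:Y\to Q^K$ with $(h\otimes gf)\xi\ne0$. Put $\zeta=(h\otimes u)\xi\in(Q\otimes_\Lambda P)\otimes_kK$. Then $F_\zeta$ is a subquotient of $F$, and $F_\zeta(M)\neq0$. Write $\zeta=\sum_i\zeta_i\otimes t_i$ as in Lemma~\ref{l:disjoint}, and fix $i$ with $F_{\zeta_i}(M)\neq0$.

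Among the coherent functors $E$ for $\Lambda$ which are subquotients of $F_{\zeta_i}$ and have $E(M)\ne0$, choose one with $\sum_{G\in\Gamma(F_\zeta)}\dim_{k(T)}E(G)$ minimal. We claim that $E(G)=0$ for all $G\in\Gamma(F_\zeta)$. Let $E'\subseteq E$ be a coherent subfunctor. By minimality, if $E'(M)\neq0$ then $E'(G)=E(G)$, and if $E'(M)\neq E(M)$ then $E'(G)=0$. So if $E(G)\neq0$, then non-zero elements of $E(G)$ and $E(M)$ lie in the same subfunctors. By (P1) and (P3) this gives $\mu_G(M)\ne0$, which is false.

Now let $M'\in(E)$. By the claim $M'\notin\mathcal B_G$ for $G\in\Gamma(F_\zeta)$, so $\mu_G(M')=0$ for these $G$ by Corollary~\ref{c:band}. Since $F_{\zeta_i}(M')\ne0$, Lemma~\ref{l:disjoint} gives $F_\zeta(M')\neq0$, and hence $F(M')\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:closed}]
By (P4) and Corollary~\ref{c:band} we have $\mathcal B_G=\{G\}^K$, which is closed, and $M(G,-)$ gives a bijection $\Zg S\to\mathcal B_G$. It is continuous by (P6). Suppose $M(G,V)$ is in the closure of the image of a closed set. By (P6) it is a summand of $M(G,W)$ for some $W$ in the corresponding definable subcategory. Applying $\mu_G$ shows that $V$ is a summand of $W$, so lies in the closed set. Thus the bijection is a homeomorphism.

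A coherent functor for $\Lambda$ vanishes at a point of $\mathcal B_G$ if and only if it vanishes at $G$. Hence $\mathcal X^K$ contains $\mathcal B_G$ if $G\in\mathcal X$, and is disjoint from it otherwise. Given $\mathcal X$ and $\mathcal Y_G$ as in the statement, each $\mathcal B_G\setminus\mathcal Y_G$ is open in $\mathcal X^K$, so the resulting set $\mathcal Y$ is closed. Since the $\mathcal Y_G$ are non-empty, a coherent functor for $\Lambda$ vanishes on $\mathcal Y$ if and only if it vanishes on $\mathcal X^K$. This happens if and only if it vanishes on $\mathcal X$, because for $N\in\mathcal X$ the module $N^K$ lies in the definable subcategory given by $\mathcal X^K$. Thus $\mathcal Y$ determines $\mathcal X$, as well as the sets $\mathcal Y_G=\mathcal Y\cap\mathcal B_G$.

Conversely let $\mathcal Y\subseteq\Zg\Lambda^K$ be closed, with definable subcategory $\mathcal D$, and put $\mathcal Y_G=\mathcal Y\cap\mathcal B_G$. The coherent functors for $\Lambda$ which vanish on $\mathcal Y$ form a Serre subcategory. Let $\mathcal X\subseteq\Zg\Lambda$ be the corresponding closed set. Then $\mathcal Y\subseteq\mathcal X^K$, and by Proposition~\ref{p:basis} every point of $\mathcal X^K\setminus\mathcal Y$ is a band module.

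Let $G\in\mathcal X$. By (P6), applied to restriction of scalars, $G$ is a summand over $\Lambda$ of some $M\in\mathcal D$. By Theorem~\ref{t:pure}(ii), $\mathcal D$ contains the non-zero module $M(G,\mu_G(M))$. The closed set generated by this module is contained in $\mathcal Y_G$, so $\mathcal Y_G$ is non-empty.

It remains to show that a point $M\in\mathcal B_G\setminus\mathcal Y_G$ is interior to $\mathcal B_G$ in $\mathcal X^K$. Choose a coherent functor $F$ which vanishes on $\mathcal Y$ but not on $M$. Let $G'\in\mathcal X$ be a generic module not in $\Gamma(F)$. The functor $F(M(G',-))$ on $S$-modules is exact by Lemma~\ref{l:exact}, and it preserves direct sums. It is therefore isomorphic to $P\otimes_S-$, where $P=F(M(G',S))$ is flat. As $P$ is a subquotient of a finite power of $M(G',S)$, it is finitely generated over $S$, and hence free. Since $\mathcal Y_{G'}$ is non-empty, the functor kills a non-zero module, so $P=0$. Thus $(F)\cap\mathcal X^K$ is contained in the union of the $\mathcal B_{G'}$ with $G'\in\Gamma(F)$. Removing those with $G'\neq G$, which are finitely many closed sets, leaves a neighbourhood of $M$ in $\mathcal X^K$ contained in $\mathcal B_G$.
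\end{proof}

There are few possibilities for the boundary. It contains no finite-dimensional modules, since these are isolated points. Also it is stable under $\operatorname{Aut}(K/k)$, which is transitive on $K\setminus k$. So it contains all or none of the Pr\"ufer modules in $\mathcal B_G$, and all or none of the adic modules.

\subsection*{Narrow modules}
The following lemma is essentially due to Ziegler \cite[\S7]{Z}.

\begin{lem}
\label{l:hull}
If $M$ is pure-injective and $E(M)$ is uniserial over $\End(M)$, then the hull of any non-zero element $m\in E(M)$ is narrow.
\end{lem}

\begin{proof}
Let $H$ be the hull. The subspaces $E'(H)$ form a chain, so we need only show that $H$ is indecomposable. Suppose $H=H_1\oplus H_2$, and correspondingly $m=m_1+m_2$. We may assume that $m_2\in\End(H)m_1$, so that some map $H_1\to H$ sends $m_1$ to $m$. Its composite with the projection $H\to H_1$ fixes $m$, so is invertible by (P2). Thus $H_2=0$.
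\end{proof}

\begin{proof}[Proof of Theorem \ref{t:narrow}]
The first statement is Proposition~\ref{p:residue}. Throughout, $N$ and $N'$ denote narrow $\Lambda$-modules which are not generic. Call a $\Lambda^K$-module \emph{relatively injective} if it is injective with respect to those maps of $\Lambda^K$-modules which are pure embeddings over $\Lambda$. By adjunction, any summand of $\Hom_k(K,P)$ has this property, for $P$ a pure-injective $\Lambda$-module. This includes every point $M\in\Zg\Lambda^K$ which is not a band module, since we have seen that $M\to\Hom_k(K,M)$ is pure.

If $N$ is a summand over $\Lambda$ of a $\Lambda^K$-module $M$, then $N^K\to M$ is a pure embedding over $\Lambda$. This follows from Lemma~\ref{l:mu}, since $\mu_N(N^K)=K$ is one-dimensional. Therefore
\begin{itemize}
\item[$(*)$] any $\Lambda$-module map from such a summand $N$ to a relatively injective module extends to a $\Lambda^K$-module map on $M$.
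\end{itemize}

First we prove uniqueness. If $N$ is a summand of two points $M,M'\in\Zg\Lambda^K$, then they are not band modules, and $(*)$ gives maps $M\to M'\to M$ whose composite fixes $N$. Thus $M\cong M'$. If $N\not\cong N'$ are both summands of a point $M$, then $N^K\oplus N'^K\to M$ is a pure embedding over $\Lambda$, again by Lemma~\ref{l:mu}. Hence some endomorphism of $M$ fixes $N$ and kills $N'$, contrary to (P3).

Next, given $N$, we construct $M$. Identify $N$ with a summand over $\Lambda$ of the pure-injective $\Lambda^K$-module $\Hom_k(K,N)$, and let $M$ be the hull, over $\Lambda^K$, of a non-zero element $n\in N$. The projection $\iota:N\to M$ fixes $n$, so it is a split monomorphism over $\Lambda$ by (P3). Suppose $M=M_1\oplus M_2$. One of the components of $\iota$, say $\iota_1$, is a split monomorphism, and by $(*)$ there is a $\Lambda^K$-module map $g:M_1\to M$ with $g\iota_1=\iota$. The composite of $g$ with the projection $M\to M_1$ fixes $n$, so $M_2=0$ by (P2). Thus $M$ is indecomposable. It is not a band module, since $\mu_N(M)\ne0$.

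To see that $M$ is narrow, choose a coherent functor $E$ for $\Lambda$ with $E(N)$ non-zero and uniserial. Over $\Lambda$ the module $M$ is a summand of a product of copies of $N$, so $E(M)$ is uniserial over $\End_\Lambda(M)$. Given non-zero $m,m'\in E(M)$, we may thus assume that some $f\in\End_\Lambda(M)$ sends $m$ to $m'$. The hull $N'$ of $m$ over $\Lambda$ is narrow by Lemma~\ref{l:hull}, and it is not generic by Corollary~\ref{c:band}. By $(*)$ the restriction of $f$ to $N'$ extends to a $\Lambda^K$-module endomorphism of $M$, and this sends $m$ to $m'$. Hence $E(M)$ is uniserial over $\End_{\Lambda^K}(M)$.

Finally let $M$ be a narrow $\Lambda^K$-module which is not a band module, with $F(M)$ non-zero and uniserial. Choose $E$ as in Proposition~\ref{p:basis}. By (P5) it lies in the Serre subcategory generated by $F$. Thus the $\End_{\Lambda^K}(M)$-module $E(M)$ has a finite filtration with uniserial factors. For any subquotient $U$ of this module, let $\ell(U)$ be the least number of factors in such a filtration of $U$. Replace $E$ by a subquotient, among coherent functors for $\Lambda$, such that $E(M)\ne0$ and $\ell(E(M))$ is as small as possible.

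Suppose $E_1,E_2\subseteq E$ are coherent functors for $\Lambda$ with $E_1(M)$ and $E_2(M)$ incomparable. Then the modules $U_i=E_i(M)/(E_1\cap E_2)(M)$ are non-zero, and $U_1\oplus U_2$ is a subquotient of $E(M)$. The first non-zero term of a shortest filtration of $U_1\oplus U_2$ is uniserial, so it meets some $U_i$ trivially. Then $\ell(U_i)<\ell(U_1\oplus U_2)\le\ell(E(M))$, contrary to the choice of $E$. Hence $E(M)$ is uniserial over $\End_\Lambda(M)$. By Lemma~\ref{l:hull}, $M$ has a narrow summand over $\Lambda$, and by Corollary~\ref{c:band} this summand is not generic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS}
M. Auslander, I. Reiten and S. O. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem{BSZ}
R. Bautista, L. Salmer\'on and R. Zuazua, \emph{Differential tensor algebras and their module categories}, London Math. Soc. Lecture Note Ser. 362, Cambridge University Press, 2009.

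\bibitem{BC}
R. Bennett-Tennenhaus and W. Crawley-Boevey, $\Sigma$-pure-injective modules for string algebras and linear relations, arXiv:1705.10145.

\bibitem{CB1}
W. Crawley-Boevey, Tame algebras and generic modules, Proc. London Math. Soc. 63 (1991), 241--265.

\bibitem{CB2}
W. Crawley-Boevey, Infinite-dimensional modules in the representation theory of finite-dimensional algebras, in \emph{Algebras and modules I} (Trondheim, 1996), CMS Conf. Proc. 23, 1998, 29--54.

\bibitem{D}
Yu. A. Drozd, Tame and wild matrix problems, in \emph{Representation theory II}, Lecture Notes in Math. 832, Springer, 1980, 242--258.

\bibitem{Har}
R. Harland, \emph{Pure-injective modules over tubular algebras and string algebras}, PhD thesis, University of Manchester, 2011.

\bibitem{HP}
R. Harland and M. Prest, Modules with irrational slope over tubular algebras, arXiv:1302.6763.

\bibitem{He}
I. Herzog, Elementary duality of modules, Trans. Amer. Math. Soc. 340 (1993), 37--69.

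\bibitem{Ka}
S. Kasjan, Base field extensions and generic modules over finite dimensional algebras, Arch. Math. 77 (2001), 155--162.

\bibitem{P1}
M. Prest, Ziegler spectra of tame hereditary algebras, J. Algebra 207 (1998), 146--164.

\bibitem{P2}
M. Prest, \emph{Purity, spectra and localisation}, Cambridge University Press, 2009.

\bibitem{PP}
G. Puninski and M. Prest, Ringel's conjecture for domestic string algebras, Math. Z. 282 (2016), 61--77.

\bibitem{R}
C. M. Ringel, The Ziegler spectrum of a tame hereditary algebra, Colloq. Math. 76 (1998), 105--115.

\bibitem{Sa}
S. Sardar, Geometric hammocks: surface laminations and the Ziegler spectrum of string algebras, preprint, arXiv:2611.12931.

\bibitem{Z}
M. Ziegler, Model theory of modules, Ann. Pure Appl. Logic 26 (1984), 149--213.

\end{thebibliography}

\end{document}
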